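\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\EP}{Erd\H os-P\'osa property}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sm}{\setminus}
\newcommand{\claim}[2]{\begin{equation}\label{#1}
\begin{minipage}[c]{0.82\textwidth}\em #2\end{minipage}\end{equation}}

\title{The edge- versus the vertex-\EP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a class of graphs have the edge-\EP\ without having the ordinary one?
We prove that this is impossible for the subdivisions of a finite set of
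connected graphs, and that it is possible for the subdivisions of an infinite
set of connected graphs. This settles a question raised by Bruhn, Heinlein and Joos.
\end{abstract}

\section{Introduction}

Menger's theorem comes in two versions, one for vertices and one for edges, and
the two are closely related. So does the theorem of Erd\H os and
P\'osa~\cite{EP65} on packing and covering cycles. For other target objects, the
relation between the two versions is much less clear.

A class $\cF$ of graphs has the \emph{(vertex-)\EP} if there is a function $f$
such that, for every $k$, every graph has $k$ disjoint subgraphs in $\cF$ or a
set of at most $f(k)$ vertices that meets all its subgraphs in $\cF$. For the
\emph{edge-\EP} we ask instead for $k$ edge-disjoint subgraphs or for at most
$f(k)$ edges. The best studied classes consist of the
\emph{$\cH$-subdivisions}, the subdivisions of the graphs in some set~$\cH$. The
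minimal graphs with a fixed minor $H$, for instance, are covered by a finite set~$\cH$.

Robertson and Seymour~\cite{RS86} proved that the graphs with an $H$-minor have
the vertex property exactly when $H$ is planar. Subdivisions are harder.
Thomassen~\cite{Tho88} found trees whose subdivisions do not have the property.
Liu, Postle and Wollan have announced a characterisation for the subdivisions of
a single graph, which is complicated and NP-hard to test; see~\cite{Liu22}. On
the other hand, Liu~\cite{Liu22} showed that for finite $\cH$ the property always
holds \emph{half-integrally}, that is, if each vertex may be used twice in the packing.

The edge property is known, for example, for $\theta_r$-minors~\cite{RST16}, for
long cycles~\cite{BHJ19} and for $K_4$-subdivisions~\cite{BH18}. All these classes
have the vertex property as well. Bruhn, Heinlein and Joos~\cite{BHJ18} remarked
that the known counterexamples to the vertex property are built on grids, and that
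they ``often (always?)'' become counterexamples to the edge property when the
grid is replaced by a wall. Bruhn~\cite{Bru19} returned to this point and noted that
he knew of no class with the edge property but without the vertex property.

\begin{question}\label{q}
Does the edge-\EP\ imply the vertex-\EP?
\end{question}

For the graphs with a single fixed minor $H$ the answer is yes, because the edge
property fails whenever $H$ is not planar; see~\cite{RT17}. That argument rests on
knowing exactly when the vertex property holds. We prove the implication for all
finite sets of connected topological minors, without using any such characterisation.
Throughout, graphs are finite and simple, and every graph in $\cH$ has an edge.

\begin{theorem}\label{finite}
Let $\cH$ be a finite set of connected graphs. If the $\cH$-subdivisions have the
edge-\EP, then they have the vertex-\EP.
\end{theorem}

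Finiteness cannot be dropped, so that in general the answer to Question~\ref{q} is no.

\begin{theorem}\label{infinite}
For every integer $c\ge1$ there is a set $\cH$ of connected graphs such that
\begin{enumerate}[\rm (i)]
\item for every $k$, every graph has $k$ edge-disjoint $\cH$-subdivisions or a set
of $O(c^3k)$ edges that meets all $\cH$-subdivisions; and
\item for every $t$, there is a graph in which any $c+1$ $\cH$-subdivisions have a
common vertex, but no $t$ vertices meet all $\cH$-subdivisions.
\end{enumerate}
\end{theorem}

With $c=2$ we see that the edge property does not even imply the half-integral
vertex property, and that Liu's theorem does not extend to infinite sets.

The converse of Theorem~\ref{finite} is false. The subdivisions of a ladder with at
least $71$ rungs have the vertex property by~\cite{RS86}, but they do not have the
edge property by~\cite{BHJ21}. Hence:

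\begin{corollary}
For the subdivisions of finite sets of connected graphs, the edge-\EP\ is strictly
stronger than the vertex-\EP.
\end{corollary}

The difficulty in Theorem~\ref{finite} lies in the vertices of degree at
least~$4$. Edge-disjoint subdivisions may cross at such vertices. We cannot simply
split them, since they may be needed as branch vertices and since splitting may
create new subdivisions. We therefore do not repair a given counterexample. We keep
only a few fragments of it and build a new counterexample around them, on a surface
that may have nothing to do with the original graph. The graph minor structure
theorem is not needed.

Theorem~\ref{infinite} is proved in Section~\ref{sec:neck} and Theorem~\ref{finite}
in Section~\ref{sec:finite}. In both sections, a \emph{copy} in a graph $G$ is a
subgraph of $G$ that is an $\cH$-subdivision. We write $\nu(G)$ and $\nu'(G)$ for the
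largest numbers of disjoint and of edge-disjoint copies, and $\tau(G)$ for the least
number of vertices that meet all copies. Note that at least $\tau(G)$ edges are
needed to meet all copies.

\section{Necklaces}\label{sec:neck}

Fix $c\geq 1$ and put $\Delta=8c+10$. A \emph{fork} at a vertex $u$ consists of four
non-trivial paths that start in $u$, are otherwise disjoint, and end in vertices of
degree at least~$3$. A graph is \emph{clean} if its maximum degree is at most
$\Delta$ and there is no fork at any vertex of degree~$\Delta$. Subgraphs of clean
graphs are clean, and a subdivision of a graph that is not clean is not clean either.

The \emph{necklace} of length $m\ge 1$ has \emph{beads} $x_1,\ldots,x_{4m}$, with
indices taken modulo $4m$, and \emph{tips} $y_1,\ldots,y_m$. We join $x_i$ to
$x_{i+1}$ by $4c+4$ paths, and $y_j$ to each of $x_{4j-3},\ldots,x_{4j}$ by two paths.
All these paths have length~$2$ and are internally disjoint. Beads have degree
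$\Delta$ and tips have degree~$8$. Necklaces are relatives of the doubled cycles,
which form the standard infinite antichain of topological minors. In a subdivided
necklace we again speak of beads and tips, and we call the paths between them
\emph{strings}.

\begin{lemma}\label{rigid}
In a clean graph $G$, distinct subdivided necklaces are edge-disjoint.
\end{lemma}
\begin{proof}
Let $S\subseteq G$ be a subdivided necklace. We first show that
\claim{deg2}{the inner vertices of the strings of $S$ have degree $2$ in $G$.}
Every string ends in a bead $x$. The strings at $x$ lead to three different vertices,
at least two strings to each. If an inner vertex $v$ of one of them had degree at
least $3$ in $G$, then the path from $x$ to $v$ and three further strings would form a
fork at $x$. This proves~\eqref{deg2}.

There is a fork at every tip, so no tip has degree $\Delta$ in $G$. Thus
\claim{beads}{the beads of $S$ are precisely the vertices of $S$ that have degree
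$\Delta$ in $G$.}

Let $S'$ be a subdivided necklace that shares an edge with $S$. By~\eqref{deg2} they
share a string, and by~\eqref{beads} they share a bead. All edges of $G$ at a common
bead lie in both $S$ and $S'$. So they share all strings at this bead, and hence the
two neighbouring beads. Going once around the necklace yields $S=S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
Let $\cH$ consist of all necklaces and of all connected graphs that are not clean. In
a clean graph, the only copies are subdivided necklaces.

For (i), let $\nu'(G)<k$. We make $G$ clean in two steps and then apply
Lemma~\ref{rigid}. First delete the edges of a maximal set of edge-disjoint stars
$K_{1,\Delta+1}$. This removes fewer than $(\Delta+1)k$ edges and leaves a graph $G_1$
of maximum degree at most~$\Delta$.

Let $U$ be the set of vertices of degree $\Delta$ in $G_1$ at which there is a fork.
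For $u\in U$ choose a fork at $u$ whose paths have only inner vertices of degree~$2$.
Let $W_u$ consist of this fork and of all edges of $G_1$ at $u$ and at the four ends of
the fork. Then $W_u$ is a copy. If $W_u$ and $W_v$ share an edge, then $u$ and $v$ have
distance at most $3$ in the multigraph that arises from $G_1$ by suppressing the
vertices of degree~$2$. At most $2\Delta^3$ vertices lie within this distance of $u$.
Choosing edge-disjoint $W_u$ greedily, we find that $|U|<2\Delta^3k$. Delete one edge at
each vertex of~$U$. The resulting graph is clean.

By Lemma~\ref{rigid}, fewer than $k$ copies remain. We delete one edge of each.
Altogether at most $3\Delta^3k$ edges have been deleted, which proves (i).

For (ii), let $n>(c+1)t$ and $n\geq c+1$, and take $n$ disjoint necklaces of length
$\binom{n-1}{c}$. For every $c+1$ of them, choose one tip from each and identify these
tips, using every tip exactly once. The new vertices have degree $8(c+1)<\Delta$. There is
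no fork at a bead, since its strings end in only three vertices. So the graph is clean.
The $n$ necklaces cover all its edges, and by Lemma~\ref{rigid} they are its only copies.
Any $c+1$ of them have a common vertex. No vertex lies in more than $c+1$ of them, so $t$
vertices do not meet them all.
\end{proof}

\section{Finite sets}\label{sec:finite}

For the rest of the proof we fix a finite set $\cH$ of connected graphs, and we let $h$
be the maximum of $|V(H)|+2|E(H)|$ over all $H\in\cH$.

\subsection{Patterns and hosts}

To \emph{cut} an edge $uv$ means to delete it and to add two new leaves, one adjacent
to $u$ and one adjacent to $v$. The two leaves are called \emph{legs}, and they are each
other's \emph{partners}. A \emph{cut graph} arises from some $H\in\cH$ by cutting a
non-empty set of its edges. Its components are its \emph{fragments}. As $H$ is connected,
every fragment has a leg. A \emph{pattern} consists of a cut graph, an enumeration
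$X_1,\ldots,X_s$ of its fragments, and a linear order of the legs of each fragment. There
are only finitely many patterns.

By a \emph{surface} we mean a compact, connected, oriented surface $\Sigma$ whose boundary
$\partial\Sigma$ is a single circle. The orientation gives this circle a direction. A
\emph{host} of a pattern on $\Sigma$ is a graph that is obtained as follows.
\begin{enumerate}[(H1)]
\item Choose $s$ points on $\partial\Sigma$, the \emph{marks}. They divide
$\partial\Sigma$ into open arcs $I_1,\ldots,I_s$, in this order, the \emph{zones}.
\item Take a graph $D$ of maximum degree at most $3$ that is drawn in $\Sigma$ without
crossings. It may meet $\partial\Sigma$ only in vertices of degree at most $1$ that are
not marks. These are the \emph{terminals}.
\item Partition the terminals into groups, each of which consists of consecutive
terminals of one zone. For each group in $I_i$, take a new graph isomorphic to $X_i$ and
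identify its legs, in their order, with the terminals of the group.
\end{enumerate}
The graphs added in (H3) are the \emph{pieces} of the host. The \emph{base} of a piece is
the smallest closed arc in its zone that contains its legs. A zone may contain any number
of pieces, including none. A host on a disc is \emph{flat}.

Theorem~\ref{finite} follows from two lemmas.

\begin{lemma}\label{surfacelem}
Let $\pi$ be a pattern such that $\nu$ is bounded on the flat hosts of $\pi$. Then there is
a surface $\Sigma$ such that, on the hosts of $\pi$ on $\Sigma$, the parameter $\nu'$ is
bounded and $\tau$ is unbounded.
\end{lemma}

\begin{lemma}\label{flatlem}
If the $\cH$-subdivisions do not have the vertex-\EP, then there is a pattern $\pi$ such
that $\nu$ is bounded on the flat hosts of $\pi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{finite}]
If the vertex property fails, the two lemmas yield graphs with boundedly many edge-disjoint
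copies and with arbitrarily large~$\tau$. As $\tau$ is a lower bound on the size of every edge
set that meets all copies, the edge property fails.
\end{proof}

\subsection{Hosts on a surface}

In this subsection we prove Lemma~\ref{surfacelem}. We first make $\tau$ large. The idea of
superimposing many drawings on one surface is that of Robertson and Seymour~\cite{RS86}.

\begin{lemma}\label{largetau}
For every pattern there is a surface on which it has hosts with arbitrarily large $\tau$.
\end{lemma}
\begin{proof}
Take a disc with one piece in each zone, and join every leg to its partner by an arc. Remove
each crossing by leading one of the two arcs over a handle. Let $\Sigma$ be the resulting
surface. The pieces and the arcs form a copy.

Given $t$, place $2t$ pieces in each zone. For $j\in[2t]$, move the arcs by a homeomorphism of
$\Sigma$ so that they join the legs of the $j$-th pieces of the zones. We may assume that the
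$2t$ systems of arcs are in general position. Replace each crossing by an edge with two ends of
degree $3$, in such a way that both arcs run through this edge, and subdivide edges to obtain a
simple graph. This is a host with $2t$ copies, and no vertex lies in more than two of them.
Hence $\tau\ge t$.
\end{proof}

Edge-disjoint copies in a host may cross inside the pieces. The next lemma shows that such
crossings are of little help, because all pieces lie on one boundary. We call copies
\emph{separated} if they are pairwise disjoint and no piece meets two of them. We use
Eppstein's theorem~\cite{Epp00} that the treewidth of a connected graph is bounded in terms
of its genus and its diameter.

\begin{lemma}\label{separated}
For every surface $\Sigma$ there is a $\gamma>0$ such that every host $\Gamma$ on $\Sigma$
contains at least $\gamma\,\nu'(\Gamma)$ separated copies.
\end{lemma}
\begin{proof}
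Start with $\nu'(\Gamma)$ edge-disjoint copies. A vertex of $D$ has degree at most $3$ in
$\Gamma$. It therefore lies in at most three of the copies, and if it lies in two then it is a
leaf of one of them. A copy has at most $h$ leaves. So among any $p$ of the copies, at most
$2hp$ pairs meet in~$D$. A greedy colouring shows that we can keep a fraction $1/(4h+1)$ of the
copies so that no two of them meet in~$D$. Those that meet no piece are now disjoint from all
others.

Let $\mathcal S$ be the set of the remaining copies that do meet a piece. In the union of
$\mathcal S$ and of all pieces, contract each piece to a vertex. For each $S\in\mathcal S$, also
contract each component of the graph that is left of $S$ when the pieces are deleted. Call the
result~$J$.

Close $\Sigma$ by a disc. Then $J$ can be drawn in the closed surface with the contracted pieces
in the new disc, next to their bases. There is room in that disc for one more vertex that is
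adjacent to all contracted pieces, and this vertex has distance at most $2$ from every vertex
of~$J$. Hence $J$ has a tree-decomposition with bags of size at most $w$, where $w$ depends only
on~$\Sigma$.

Every $S\in\mathcal S$ has become a connected subgraph of $J$. At most $2h$ edges of $\Gamma$ have
an end in a given piece, so every vertex of $J$ lies in at most $2h$ of these subgraphs. Their
intersection graph thus has a tree-decomposition with bags of size at most $2hw$, and so it is
$2hw$-colourable. A largest colour class, together with the copies that meet no piece, is
separated.
\end{proof}

The \emph{trace} of a copy $S$ is the subset of $\Sigma$ that consists of $S\cap D$ and of the bases
of the pieces that $S$ meets. A trace is connected and contains no mark, and separated copies have
disjoint traces. We call a subsurface of $\Sigma$ \emph{simple} if it contains no mark and if it is
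either an annulus disjoint from $\partial\Sigma$ or a disc that meets $\partial\Sigma$ in at most
two arcs.

\begin{lemma}\label{simple}
Among more than $2(s-\chi(\Sigma))$ separated copies in a host on $\Sigma$, there is one whose trace
lies in a simple subsurface.
\end{lemma}
\begin{proof}
Let $N_1,\ldots,N_p$ be disjoint regular neighbourhoods of the traces that contain no mark. The
frontier of $N_j$ in $\Sigma$ consists of disjoint \emph{curves}, each of which is a circle in the
interior of $\Sigma$ or an arc with both ends in $\partial\Sigma$. A \emph{cap} is a disc in $\Sigma$
without marks whose frontier is a single curve. Caps are simple, so we may assume that no $N_j$ lies
in a cap.

Add to each $N_j$ all caps that are cut off by one of its frontier curves. None of these caps
contains any $N_i$, so the enlarged $N_j$ are still disjoint. Now cut $\Sigma$ along the frontier
curves of the enlarged $N_j$. The resulting regions include all $N_j$, and no region is a cap.

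For a region $R$ with $a$ frontier arcs and $b$ marks put
\[
e(R)=\chi(R)-\tfrac{a}{2}-b .
\]
Cutting along a circle does not change the Euler characteristic. Cutting along an arc increases it by
$1$ and creates two frontier arcs. The values $e(R)$ therefore sum to $\chi(\Sigma)-s$.

If $e(R)>0$ then $R$ is a disc with $b=0$ and $a\le1$, that is, a cap. So $e(R)\le0$ for all $R$, and at
most $2(s-\chi(\Sigma))$ regions have $e(R)<0$. Hence $e(N_j)=0$ for some~$j$. As $N_j$ contains no mark,
it is a disc with two frontier arcs or an annulus without frontier arcs. In the second case it is
disjoint from $\partial\Sigma$, because otherwise it would contain all of $\partial\Sigma$ and thus a mark.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{surfacelem}]
Let $\Sigma$ be as in Lemma~\ref{largetau}, and suppose that $\nu'$ is unbounded on the hosts of $\pi$
on~$\Sigma$. By Lemmas~\ref{separated} and~\ref{simple}, some host contains a copy $S$ whose trace lies in
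a simple subsurface $R$. For every $k$ we construct a flat host with $k$ disjoint copies, which is a
contradiction.

If $R$ is disjoint from $\partial\Sigma$, then $S$ is a planar subgraph of $D$. So $k$ disjoint drawings of
$S$ in a disc form a flat host without pieces.

Otherwise $R$ is a disc that meets $\partial\Sigma$ in one or two arcs, each contained in a zone. Take a disc
with $s$ zones. We can place $k$ disjoint images of $R$ in it, under orientation-preserving maps that send
each of these arcs into the zone with the same index. If only one zone is involved, we put the images side by
side. If two zones are involved, we use parallel bands between them. The maps preserve the direction of the
boundary, and hence the order of the legs. In each image, draw $S\cap D$ and attach the pieces that $S$ meets.
This is the desired flat host.
\end{proof}

\subsection{Some preparation}

For Lemma~\ref{flatlem} we need to find flat hosts in an arbitrary counterexample. This subsection collects
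three tools that do not depend on $\cH$.

A \emph{separation} of $G$ is a pair $(C,C')$ of edge-disjoint subgraphs with union $G$, and its \emph{order}
is $|V(C\cap C')|$. A \emph{tangle} of order $\theta$~\cite{RS91} is a set $\cT$ of separations of order less
than $\theta$ with three properties. It contains one of $(C,C')$ and $(C',C)$ for each separation of order less
than~$\theta$. No three first entries of its members have union $G$. No first entry contains all vertices
of~$G$. We denote the vertices of the $g\times g$ grid by $v_{ij}$, where $i$ is the row.

\begin{theorem}[Marx, Seymour and Wollan~\cite{MSW17}]\label{msw}
For $1\le p\le g$ there is a $\theta_0$ such that the following holds. Let $\cT$ be a tangle of order at least
$\theta_0$ in $G$. Let $Z$ be a set of $p$ vertices such that $Z\not\subseteq V(C)$ for all $(C,C')\in\cT$ of
order less than $p$. Then $G$ contains a minor model of the $g\times g$ grid such that
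\begin{enumerate}[\rm (i)]
\item the branch sets of $v_{11},\ldots,v_{p1}$ each contain a vertex of $Z$; and
\item if $(C,C')\in\cT$ and $C$ contains all branch sets of some row, then $(C,C')$ has order at least $g$.
\end{enumerate}
\end{theorem}

A graph is \emph{admissible} for a sequence $z_1,\ldots,z_p$ of its vertices if it has maximum degree at most $3$,
each $z_i$ has degree at most $1$, and it can be drawn in a disc so that it meets the boundary precisely in
$z_1,\ldots,z_p$, in this order. Up to homeomorphism there are only finitely many such drawings of a given size, and
each can be redrawn along the lines of a sufficiently fine grid. This gives a standard fact.

\begin{observation}\label{route}
For every $N$ the following holds if $g$ is large enough. Let $p\leq N$, delete the first column of the $g\times g$
grid, and attach a leaf $z_i$ to $v_{i2}$ for each $i\in[p]$. The resulting graph contains a subdivision of every
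graph on at most $N$ vertices that is admissible for $z_1,\ldots,z_p$, with each $z_i$ representing itself.
\end{observation}

The last tool is a Ramsey argument of a familiar kind; compare the pure linkages of~\cite{HJW19}.

\begin{lemma}\label{bands}
For all $h$ and $n\ge2$ there is an $n'$ such that the following holds. Let $L$ be a set of at most $h$ labels, and
let $\ell_j$, for $\ell\in L$ and $j\in[n']$, be distinct points on a line. Then we can restrict to $n$ of the indices
$j$ so that the remaining points are covered by disjoint intervals, the \emph{bands}, such that
\begin{enumerate}[\rm (i)]
\item all points with the same label lie in the same band; and
\item along each band the indices of the points are monotone.
\end{enumerate}
\end{lemma}
\begin{proof}
By Ramsey's theorem there are indices, which we rename $0,\ldots,n+1$, such that for $i<j$ the order of $\ell_i$ and
$\ell'_j$ depends only on the pair $(\ell,\ell')$. In particular, each sequence $\ell_0,\ldots,\ell_{n+1}$ is monotone.
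We keep the indices $1,\ldots,n$.

Consider two labels $\ell,\ell'$. One possibility is that $\ell_i$ lies on the same side of $\ell'_j$ for all
$i\neq j$. This then also holds for $i=j\in[n]$, since $\ell_j$ lies between $\ell_{j-1}$ and $\ell_{j+1}$. So the two
labels span disjoint intervals.

The other possibility is that, for $i\ne j$, the order of $\ell_i$ and $\ell'_j$ is always that of $i$ and $j$, or always
its reverse. Then we say that the labels \emph{interleave}. In this case they span intersecting intervals, and both
sequences are monotone in that same direction. Looking at triples $\ell_0,\ell'_1,\ell''_2$ and
$\ell''_0,\ell'_1,\ell_2$ shows that interleaving is an equivalence relation. The intervals spanned by its classes are the bands.
\end{proof}

\subsection{Disjoint cut graphs}\label{sec:petals}

From now on we assume that the $\cH$-subdivisions do not have the vertex property. Let $k\ge1$ be least such that $\tau$
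is unbounded on the graphs with $\nu\le k$, and let $f$ be an upper bound for $\tau$ on the graphs with $\nu\le k-1$. Let
$\theta$ be a large integer, to be fixed in the next subsection, and let $G$ be a graph with
\[
\nu(G)\le k\qquad\text{and}\qquad\tau(G)\ge 2f+3\theta .
\]
As usual (see for instance~\cite{Ree99,Liu22}), the copies in $G$ define a tangle:
\claim{oneside}{for every separation $(C,C')$ of order less than $\theta$, exactly one of $C-V(C')$ and $C'-V(C)$
contains a copy.}
Indeed, some copy avoids $V(C\cap C')$, and since it is connected it lies on one side. If both sides contained a copy, then
both would have $\nu\le k-1$, which would imply $\tau(G)<2f+\theta$. Let $\cT$ consist of the separations $(C,C')$ of order
less than $\theta$ with a copy in $C'-V(C)$. For any three of them some copy avoids the three separators, and hence the three
first entries. So $\cT$ is a tangle of order~$\theta$.

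It is convenient to work with vertex sets. For $A\subseteq V(G)$, let $\partial A$ be the set of vertices in $A$ that have a
neighbour outside $A$. The function $A\mapsto|\partial A|$ is submodular. We call $A$ \emph{small} if $|\partial A|<\theta$ and
$G-A$ contains a copy. Every set of fewer than $\theta$ vertices is small, and so is $V(C)$ for every $(C,C')\in\cT$.
By~\eqref{oneside}, a copy that avoids the boundary of a small set avoids the whole set. Therefore
\claim{union}{if the boundaries of some small sets together contain fewer than $\theta$ vertices, then the union and the
intersection of these sets are small.}

If $X$ is contained in a small set, its \emph{rank} $r(X)$ is the minimum of $|\partial A|$ over all small $A\supseteq X$. This is
the rank function of the tangle~\cite{RS91}. It is monotone and, by~\eqref{union}, submodular on the sets of rank less than
$\theta/2$. For such a set $X$, submodularity also shows that there is a unique maximal small set $\cl(X)\supseteq X$ whose boundary
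has size $r(X)$. We call $K$ \emph{closed} if $K=\cl(K)$. Then $|\partial K|=r(K)$, and every small proper superset of $K$ has a
larger boundary. Each set $\cl(X)$ is closed.

The next lemma extracts many disjoint cut graphs whose legs are well connected to the tangle. Its first step resembles an argument
of Liu~\cite{Liu22}, who repeatedly deletes vertices to lower the order of the separations around the branch vertices.

\begin{lemma}\label{petals}
For every $n$ there is a $\rho$, depending only on $n$, $k$ and $h$, such that the following holds if $\theta>2\rho$. There is a small
set $A$ with boundary $Z$ such that
\begin{enumerate}[\rm (i)]
\item $r(Z)=|Z|\le\rho$; and
\item $G[A]$ contains $n$ disjoint subdivisions of cut graphs that have all their legs in~$Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\rho_0=0$, $\rho_{i+1}=\rho_i+h(n+k+\rho_i)$ and $\rho=\rho_h+h$. All ranks that occur below are at most $\rho$.

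Regard each copy $S$ as a subdivision of one fixed member of $\cH$. Let $Y_S$ consist of its branch vertices and of their neighbours
in $S$, so that $|Y_S|\le h$. If $K$ is closed and $S$ avoids $K$, put
\[
d_K(S)=r(K\cup Y_S)-r(K).
\]
Then $1\le d_K(S)\le h$. Copies $S_1,\ldots,S_p$ that avoid $K$ are \emph{independent over $K$} if
\[
r(K\cup Y_{S_1}\cup\ldots\cup Y_{S_p})=r(K)+\sum_{j=1}^p d_K(S_j).
\]
By submodularity, `$\le$' always holds here, and subfamilies of independent families are independent. We claim that
\claim{indep}{there are a closed set $K$ with $r(K)\le\rho_{h-1}$ and a family of $n+k+r(K)$ copies that is independent over $K$.}
Start with $K_0=\cl(\emptyset)$. Suppose that $K_i$ is closed with $r(K_i)\le\rho_i$, and that there is no such family over $K_i$. Take a
maximal independent family over $K_i$, and let $K_{i+1}$ be the closure of the union of $K_i$ with the sets $Y_S$ of its members. Then
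$r(K_{i+1})\le\rho_{i+1}$. A copy $S$ that avoids $K_{i+1}$ cannot be added to the family. By submodularity, replacing a set by its closure
does not change the rank of its union with $Y_S$. Hence $d_{K_{i+1}}(S)<d_{K_i}(S)$. If we reached $K_h$, then a copy $S$ that avoids the small
set $K_h$ would have $d_{K_h}(S)\le0$. This is impossible, which proves~\eqref{indep}.

Let $S_1,S_2,\ldots$ be the copies in~\eqref{indep}. Put $\kappa=r(K)$, $d_j=d_K(S_j)$ and $A_j=\cl(K\cup Y_{S_j})$, so that
$|\partial A_j|=\kappa+d_j$. For $i\ne j$, independence yields $|\partial(A_i\cup A_j)|\ge\kappa+d_i+d_j$. By submodularity,
$|\partial(A_i\cap A_j)|\le\kappa$. Since $K$ is closed, it follows that
\begin{equation}\label{sunflower}
A_i\cap A_j=K\qquad\text{for all }i\neq j.
\end{equation}
Each vertex of $\partial K$ has a neighbour outside $K$, and this neighbour lies in at most one $A_j$. So $\partial K\subseteq\partial A_j$ for all
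but at most $\kappa$ indices $j$. Moreover, the copies $S_j$ with $V(S_j)\subseteq A_j$ are disjoint by~\eqref{sunflower}, so there are at most $k$ of
them. We discard both kinds of exceptions and keep $n$ indices, say $1,\ldots,n$.

Put $A=A_1\cup\ldots\cup A_n$ and $Z=\partial A_1\cup\ldots\cup\partial A_n$. Each $\partial A_j$ consists of $\partial K$ and of $d_j$ vertices in
$A_j\sm K$. Thus $|Z|=\kappa+\sum_{j=1}^n d_j\le\rho$, and $A$ is small by~\eqref{union}. By independence, every small superset of $A$ has a boundary of
size at least $|Z|$. As $\partial A\subseteq Z$, we obtain $\partial A=Z$. If $B\supseteq Z$ is small and $|\partial B|<|Z|$, then $A\cup B$ is small and
$\partial(A\cup B)\subseteq\partial B$, which is impossible. This proves~(i).

For (ii), consider the subdivided edges of $S_j$ that leave $A_j$. There is at least one. From each of them keep only the two maximal end segments that lie
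in $A_j$. These segments are disjoint, they end in $\partial A_j\subseteq Z$, and they have positive length because $Y_{S_j}\subseteq A_j$. What remains of
$S_j$ is a subdivision of a cut graph with its legs in $Z$. It lies in $A_j\sm K$, so by~\eqref{sunflower} these $n$ subdivisions are disjoint.
\end{proof}

\subsection{Finding a flat host}

It remains to attach the legs to a grid and to sort them, so that the legs of each fragment become consecutive. To move a leg, we route it through one of the
many other fragments.

\begin{proof}[Proof of Lemma~\ref{flatlem}]
Suppose that every pattern $\pi$ has a flat host $\Gamma_\pi$ with $\nu(\Gamma_\pi)>k$. Let $m$ be an upper bound on the number of vertices of these finitely many
hosts. We show that $G$ contains a subdivision of some $\Gamma_\pi$, which contradicts $\nu(G)\le k$.

We first fix the constants. Put $n_0=h\cdot h!\cdot m\cdot(h+1)$. Let $n'$ be given by Lemma~\ref{bands} for $h$ and $n_0$, and let $n$ be $n'$ times the number of
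cut graphs. Let $\rho$ be given by Lemma~\ref{petals} for this $n$. Let $g>\rho$ be large enough for Observation~\ref{route} with $N=\rho+m$. Finally, let
$\theta>2\rho$ be large enough for Theorem~\ref{msw} with this $g$ and all $p\le\rho$.

Let $A$ and $Z$ be as in Lemma~\ref{petals}, and put $p=|Z|$. We claim that $Z$ has an enumeration $z_1,\ldots,z_p$ such that
\claim{universal}{every graph on at most $\rho+m$ vertices that is admissible for $z_1,\ldots,z_p$ has a subdivision in $G$ that meets $A$ only in $Z$, with each
$z_i$ representing itself.}
As $r(Z)=p$, Theorem~\ref{msw} applies to $Z$ and $\cT$. The branch set of $v_{i1}$ contains exactly one vertex $z_i$ of $Z$ for $i\in[p]$, and no other branch set
meets~$Z$. The rest of the grid is connected and contains a row, since $g>p$. Its model avoids $Z=\partial A$, so it lies inside $A$ or outside $A$. The first case is
excluded by Theorem~\ref{msw}~(ii), as $G[A]$ is the first entry of a separation in $\cT$ of order~$p$.

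For $i\in[p]$, take a path from $z_i$ through the branch set of $v_{i1}$ to the branch set of $v_{i2}$. It meets $Z$ only in $z_i$ and ends outside $A$, so it meets $A$
only in $z_i$. Thus the graph in Observation~\ref{route} has a minor model in $G$ that meets $A$ only in $Z$, with $z_i$ in its own branch set. Subgraphs of maximum degree
at most $3$ lift from a minor to subdivisions, and~\eqref{universal} follows.

\medskip

We now think of $z_1,\ldots,z_p$ as points on the boundary of a disc, in this linear order. By the choice of $n$, the graph $G[A]$ contains disjoint subdivisions
$F_1,\ldots,F_{n_0}$ of one and the same cut graph whose legs are arranged in bands as in Lemma~\ref{bands}. Let $X_1,\ldots,X_s$ be the fragments of this cut graph. For a leg
$\ell$, let $\ell_j\in Z$ be the corresponding leg of $F_j$. Choose a leg $a^i$ of each $X_i$, and call the band that contains the vertices $a^i_j$ the \emph{home band} of $X_i$.

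Divide $[n_0]$ into \emph{runs} of $h+1$ consecutive indices. As $s\le h$, we can assign to each $X_i$ its own set of $h!\cdot m$ consecutive runs. Since the indices are monotone
along each band,
\claim{runs}{the legs that belong to one run and lie in one band span an interval, and these intervals are pairwise disjoint.}

Consider a run that is assigned to $X_i$, and let $j$ be its first index. We \emph{gather} the legs of the subdivision of $X_i$ in $F_j$ as follows. Each leg $\ell$ of $X_i$
outside the home band receives its own index $j(\ell)>j$ from the run. We draw a \emph{chord} in the disc from $\ell_j$ to $\ell_{j(\ell)}$. Since $X_i$ is connected,
$F_{j(\ell)}$ contains a path from $\ell_{j(\ell)}$ to $a^i_{j(\ell)}$. We prolong the leg $\ell_j$ by the chord and this path.

Within a band, the legs with larger indices all lie on the same side of the legs of $F_j$. We choose the $j(\ell)$ so that a leg that is nearer to this side receives a smaller
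index. Then the chords of the run in each band are nested.

The result is a subdivision of $X_i$, some of whose edges are chords. All its legs lie in the interval of its run in the home band, while its chords lie over the intervals of its
run in other bands. We do this for all assigned runs. By~\eqref{runs}, the chords can be drawn without crossings, and no chord encloses a leg of a gathered fragment. Again
by~\eqref{runs}, the legs of each gathered fragment are consecutive among all these legs. As the runs of $X_i$ are consecutive, the legs of the gathered fragments $X_i$ span an
interval $I_i$, and the intervals $I_1,\ldots,I_s$ are disjoint.

For each $i$, keep $m$ of the $h!\cdot m$ gathered fragments $X_i$ whose legs appear in the same order. These orders, together with the order of the intervals $I_i$, define a
pattern $\pi$. Let $D$ be the graph from (H2) in the flat host $\Gamma_\pi$. As $\Gamma_\pi$ has at most $m$ pieces, we can draw $D$ in the disc, disjoint from the chords, so that
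its groups of terminals are the legs of gathered fragments of the right kind and in the right order.

The union of $D$, of the chords and of $Z$ is admissible for $z_1,\ldots,z_p$ and has at most $\rho+m$ vertices. By~\eqref{universal}, it has a subdivision in $G$ that meets $A$
only in $Z$. Apart from their chords, the gathered fragments lie in $G[A]$. So the subdivision of $D$, together with the gathered fragments at its terminals, forms a subdivision of
$\Gamma_\pi$ in~$G$.
\end{proof}

\section{Open problems}

Theorem~\ref{finite} leaves out disconnected graphs. Connectedness is used in~\eqref{oneside}, and again in Lemma~\ref{simple}, where it makes the traces connected. For a
disconnected graph, each component may have many disjoint subdivisions that are nevertheless forced to cross those of another component. Flat hosts do not seem to record enough
information about this situation. Still, we expect the same outcome.

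\begin{conjecture}
For every finite set $\cH$ of graphs, if the $\cH$-subdivisions have the edge-\EP, then they have the vertex-\EP.
\end{conjecture}

Our proof is by contradiction and gives no useful relation between the two bounding functions. It is therefore natural to ask for a quantitative version.

\begin{question}
Let $\cH$ be a finite set of connected graphs whose subdivisions have the edge-\EP\ with bounding function $f$. Do they have the vertex-\EP\ with a bounding function that is
polynomial in $k$ and $f(k)$?
\end{question}

Finally, containing a fixed graph $H$ as an immersion cannot in general be expressed by finitely many topological minors, so Theorem~\ref{finite} does not apply. We do not know
whether Question~\ref{q} has a positive answer for immersions.

\end{document}
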